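\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Similarity in $L^p$ of Schr\"odinger Operators\\ with Threshold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schr\"odinger operators on $\R^m$, $m\geq2$, with real Schwartz
potentials are classified up to similarity in $L^p(\R^m)$ for every
$1<p<\infty$, with no assumption at zero energy. A complete set of
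invariants consists of the negative eigenvalues and at most three
integers, which count zero energy solutions by their rate of decay.
The theorem includes the critical exponents and the range of $p$ in
which the wave operators are unbounded. In that range no other
isomorphism reduces the operator to the sum of the free Laplacian and a
diagonal matrix. In three dimensions a zero resonance and a zero
eigenvalue can be equivalent in $L^p$ for $p>3$, although they never
are for $2\leq p\leq3$.
\end{abstract}

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ on $\R^m$, $m\geq2$, where $V$ is a
real function in the Schwartz space $\cS$. In $L^2=L^2(\R^m)$ the
following facts are classical (see \cite{Ku,RS}).
\begin{enumerate}
\item[(i)] $H$ has finitely many eigenvalues. They are non-positive and
of finite multiplicity. We denote by $P$ the orthogonal projection onto
the span of the eigenfunctions.
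\item[(ii)] The strong limits
$W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and for bounded
Borel functions $F$,
\begin{equation}\label{inter}
W_\pm^*W_\pm=1,\qquad W_\pm W_\pm^*=1-P,\qquad F(H)W_\pm=W_\pm F(H_0).
\end{equation}
\end{enumerate}
So the eigenvalues and their multiplicities determine $H$ up to unitary
equivalence. We study the corresponding classification problem in
$L^p$, $1<p<\infty$, where $H$ has domain $W^{2,p}$ and $e^{-tH}$ is a
strongly continuous semigroup. We say that $H$ and $\wt H=H_0+\wt V$
are \emph{similar in $L^p$} if there is an isomorphism $U$ of $L^p$ with
\[
Ue^{-tH}=e^{-t\wt H}U,\qquad t>0.
\]
Equivalently, $U$ maps $W^{2,p}$ onto itself and $UH=\wt HU$. Every
$L^p$ estimate for resolvents, semigroups or other functions of the
generator then passes from one operator to the other. By duality,
similarity in $L^p$ and in $L^{p'}$ are equivalent, where $1/p+1/p'=1$.
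It therefore suffices to consider $p>2$.

The answer depends on the finite dimensional space
\[
\cN=\{\psi\in C^\infty(\R^m)\colon H\psi=0,\ \psi(x)\to0
\text{ as }|x|\to\infty\}.
\]
For $\psi\in\cN$ put $\mu(\psi)=\int V\psi\,dx$ and
$d(\psi)=\int xV\psi\,dx$. Let $G_0$ be the convolution with the
standard fundamental solution of $-\Delta$. Liouville's theorem gives
$\psi=-G_0V\psi$, and also $\mu(\psi)=0$ if $m=2$. Hence, with non-zero
constants $c_m,c_m'$,
\begin{equation}\label{multi}
\psi(x)=c_m\frac{\mu(\psi)}{|x|^{m-2}}
+c_m'\frac{d(\psi)\cdot x}{|x|^m}+O(|x|^{-m}),\qquad|x|\to\infty .
\end{equation}
We set $\cN_0=\cN$, $\cN_1=\{\psi\in\cN\colon\mu(\psi)=0\}$,
$\cN_2=\{\psi\in\cN_1\colon d(\psi)=0\}$ and
\[
n_0=\dim\cN_0/\cN_1,\qquad n_1=\dim\cN_1/\cN_2,\qquad n_2=\dim\cN_2 .
\]
Thus $n_0\leq1$ and $n_1\leq m$. The elements of $\cN\setminus L^2$ are
called resonances. They are counted by $n_1$ if $m=2$ and by $n_0$ if
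$m=3,4$, and there are none if $m\geq5$.

If $W_\pm$ is bounded in $L^p$ and in $L^{p'}$, then \eqref{inter}
solves the problem as in $L^2$. Yajima proved this boundedness for
operators that are regular at zero \cite{Y1,Y2,Y3}. Threshold
singularities were subsequently treated in
\cite{Y4,FY,Y5,GG1,Y6,GG2,EGG,Y7,Y8}, and the end points in
\cite{CMY1,CMY2}. These works show that $W_\pm$ is always bounded for
$1<p\leq2$. If $n_0+n_1>0$, however, it is unbounded beyond a critical
exponent, which is $2$, $3$, $m/2$ or $m$ according to the case.

All these results concern one intertwining operator and one comparison
operator, $H_0$. They leave open whether another isomorphism can replace
$W_\pm$ beyond the critical exponent, and how two singular operators are
related to each other. Cheng, Miao and Yao \cite{CMY1} have proposed
that end point bounds for wave operators are governed by whether the two
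operators have the same threshold type. We know of no earlier result
that compares two singular operators in $L^p$ beyond the critical
exponent.

For $2<p<\infty$ define $\nu_p(H)$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{dimension}&\text{exponent}&\nu_p(H)\\ \hline
m=2&p>2&(n_1,n_2)\\ \hline
m=3&2<p<3&n_1+n_2\\
&p=3&(n_0,n_1,n_2)\\
&p>3&(n_0+n_1,\,n_2)\\ \hline
m=4&2<p<4&(n_0,\,n_1+n_2)\\
&p\geq4&(n_0,n_1,n_2)\\ \hline
m\geq5&2<p<m/2&n_0+n_1+n_2\\
&m/2\leq p<m&(n_0,\,n_1+n_2)\\
&p\geq m&(n_0,n_1,n_2)
\end{array}
\]

\begin{theorem}\label{main}
Let $m\geq2$ and $2<p<\infty$, and let $V,\wt V\in\cS$ be real. Then $H$
and $\wt H$ are similar in $L^p$ if and only if they have the same
negative eigenvalues, counted with multiplicity, and
$\nu_p(H)=\nu_p(\wt H)$.
\end{theorem}

The proof also shows that, when $W_\pm$ is unbounded in $L^p$, $H$ is
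not similar to the direct sum of $H_0$ and a diagonal matrix
(Remark~\ref{nosplit}). For $m=3$ and $p>3$ only the sum $n_0+n_1$
matters. As a result there are pairs that are similar in $L^4(\R^3)$ but
not in $L^2(\R^3)$ (Remark~\ref{example}).

The similarity need not be given by the wave operators of the pair,
which by the chain rule are $\wt W_\pm W_\pm^*$. A tilde always marks
objects attached to $\wt H$.

\begin{theorem}\label{rel}
Suppose that $H$ and $\wt H$ both have a resonance and that zero is an
eigenvalue of neither.
\begin{enumerate}
\item[\rm(1)] If $m=3$, then $\wt W_\pm W_\pm^*$ is bounded in $L^p$ for
all $1<p<\infty$.
\item[\rm(2)] If $m=4$ and $\wt V(x)=t^2V(tx)$ with $t>0$, $t\neq1$,
then $\wt W_\pm W_\pm^*$ is unbounded in $L^p$ for every
$1<p<\infty$, $p\neq2$.
\end{enumerate}
\end{theorem}

In (2) the two operators have the same threshold type, and they are
similar in every $L^p$ if $H\geq0$. We do not treat $p=1$ or $p=\infty$.
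For $m=1$ the wave operators are bounded for all $1<p<\infty$
\cite{We,AY}, so the negative eigenvalues are the only invariants.

The proof has three steps. We first write the wave operator as a bounded
operator plus an unbounded operator of finite rank. For $m=3$ and
$m\geq5$, formulas of this kind are due to Yajima \cite{Y6}; see also
\cite{CMY2}. We give one proof for all dimensions and all threshold
types. It uses Yajima's reduction, through spherical means, to the
Hilbert transform with power weights \cite{Y4,Y5}, together with the
representation of wave operators by dilations found in \cite{KR,RT}.
Next we deduce that $H$ is a triangular extension of $H_0$ by a finite
matrix. Finally we classify these extensions by means of isomorphisms of
$L^p$ that commute with $H_0$.

We use the following notation. The pairing $\la u,v\ra=\int uv\,dx$ is
bilinear, $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and
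$e_\eta(x)=e^{ix\eta}$. The Fourier multiplier with symbol $a$ is
$a(D)$. We write $\eta=\lam\omega$ with $\lam=|\eta|$ and $\omega$ in
the unit sphere $\Sigma$. The measure $d\omega$ has total mass one, and
$Mf(x)=\int_\Sigma f(|x|\omega)\,d\omega$ is the spherical mean. The
operator $M$ is a contraction in $L^p$ and commutes with the Fourier
transform. The space
\[
\cD=\{f\colon\hat f\in C_0^{m+1}(\R^m\setminus\{0\})\}
\]
is dense in $L^2\cap L^p$ and in $L^p$ for $1<p<\infty$.

For a function $a(\eta)$ of small $\eta\neq0$ with values in a Banach
space, $a=O(\lam^s)$ means that
$\|\partial^\beta a\|\leq C\lam^{s-|\beta|}$ for $|\beta|\leq m+1$. We
write $a=O(\lam^{s-})$ if this holds for every exponent below $s$, and
$a=o(1)$ if $\lam^{|\beta|}\|\partial^\beta a\|\to0$ as $\lam\to0$ for
$|\beta|\leq m+1$. These classes obey the usual rules for products and
inverses. A scalar symbol of class $O(1)$, cut off near $0$, is an $L^p$
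multiplier for $1<p<\infty$ by Mikhlin's theorem.

\section{Reduction to low energies}

Complex conjugation exchanges $W_+$ and $W_-$, so we work with $W=W_-$.
Let $\chi\in C_0^\infty(\R^m)$ be radial, equal to $1$ near $0$ and
supported in $|\eta|<\lam_0$, where $\lam_0<1/2$ is small. We quote the
following result from \cite{Y3} for $m=2$ and from \cite{Y1,Y2,Y4,FY}
for $m\geq3$ (see also \cite[Section 2]{Y5}).

\begin{theorem}\label{high}
For real $V\in\cS$, the operator $W(1-\chi(D))$ is bounded in $L^p$ for
all $1<p<\infty$, whatever the behaviour of $H$ at zero energy.
\end{theorem}

Let $G(\lam)=(H_0-\lam^2-i0)^{-1}$. The stationary representation of $W$
(see \cite{Ku,RS}) gives, for $f\in\cD$,
\begin{equation}\label{stat}
W\chi(D)f=\chi(D)f-(2\pi)^{-m}\int G(|\eta|)u(\eta)\,
\chi(\eta)\hat f(\eta)\,d\eta ,
\end{equation}
where $u(\eta)$ solves the Lippmann--Schwinger equation
\begin{equation}\label{LS}
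(1+VG(\lam))u(\eta)=Ve_\eta .
\end{equation}

\subsection{Expansion of the free resolvent}

Fix an integer $N$ that is large in terms of $m$. Let $X$ and $X^-$ be
the spaces of functions whose derivatives of order at most $N$ lie in
$\la x\ra^{-N}L^2$ and $\la x\ra^{N}L^2$ respectively. Then $V$ maps
$X^-$ to $X$, and $VG_0$ is compact in $X$.

The kernel of $G(\lam)$ is a Hankel function, and its power series gives
the following expansions of operators from $X$ to $X^-$
(cf.\ \cite{JK,J,JN}). In each of them the kernel of the remainder, and
its first $m+1$ derivatives with respect to $\log\lam$, are bounded by
the stated power of $\lam$ times $C(|x|^{1-m}+|x|^{K})$, where $K$
depends only on $m$. We write $1\otimes1$ for $v\mapsto\int v\,dx$.

If $m\geq3$, then $G(\lam)=G_0+E(\lam)$ with
\begin{equation}\label{E3}
E(\lam)=\kappa(\lam)\,1\otimes1+\lam^2G_1+O(\lam^\gamma).
\end{equation}
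Here $\gamma=3$ for $m=3$ and $\gamma=4-$ for $m\geq4$, and
\[
\kappa(\lam)=\frac{i\lam}{4\pi},\quad
-\frac{\lam^2}{8\pi^2}(\log\lam+c),\quad
\frac{i\lam^3}{24\pi^2},\quad0
\]
for $m=3$, $m=4$, $m=5$ and $m\geq6$ respectively.

If $m=2$, then $G(\lam)=g(\lam)\,1\otimes1+G_0+E(\lam)$ with
$g(\lam)=-\frac1{2\pi}\log\lam+c$ and
\begin{equation}\label{E2}
E(\lam)=\frac{\lam^2}{8\pi}(\log\lam+c')G_2+\lam^2G_1+O(\lam^{4-}),
\end{equation}
where $G_2$ is the convolution with $|x|^2$.

In all cases $G_1$ is the convolution with a real radial function. The
expansions also hold for $\lam=ik$, $k>0$.

If $\psi,\psi'\in\cN\cap L^2$, then $V\psi=-H_0\psi$, and so
\[
\la V\psi',E(ik)V\psi\ra=-k^2\la\psi',H_0(H_0+k^2)^{-1}\psi\ra .
\]
By \eqref{multi}, the terms with $\kappa$ and $G_2$ contribute $o(k^2)$
to the left side. Letting $k\to0$ we obtain
\begin{equation}\label{gram}
\la V\psi',G_1V\psi\ra=\la\psi',\psi\ra,\qquad\psi,\psi'\in\cN\cap L^2 .
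\end{equation}

\subsection{Low energy behaviour of the scattering solutions}

Define
\[
\theta_0(\lam)=\begin{cases}\lam^{-1},&m=3,\\
\lam^{-2}|\log\lam|^{-1},&m=4,\\ \lam^{-2},&m\geq5,\end{cases}
\qquad
\theta_1(\lam)=\begin{cases}\lam^{-1}|\log\lam|^{-1},&m=2,\\
\lam^{-1},&m\geq3.\end{cases}
\]

\begin{proposition}\label{low}
There is a basis $\{\psi_j\colon j\in J_0\cup J_1\cup J_2\}$ of $\cN$,
with $\#J_l=n_l$ and $\psi_j\in\cN_l$ for $j\in J_l$, such that for
small $\lam$
\[
u(\eta)=\sum_ja_j(\eta)V\psi_j+r(\eta),\qquad r=O(1)\text{ in }X .
\]
The coefficients satisfy
\[
a_j=\theta_l(\lam)\bigl(Y_j(\omega)+o(1)\bigr)\quad(j\in J_l,\ l=0,1),
\qquad a_j=O(\lam^{0-})\quad(j\in J_2),
\]
where the $Y_j$ are real orthonormal spherical harmonics and $Y_j$ has
degree $l$ for $j\in J_l$.
\end{proposition}

The proof is a Schur complement computation of the type used in
\cite{JK,J,JN}. We work with a real basis and multiply its elements by
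constants at the end. We write $d_j=d(\psi_j)$.

\begin{proof}[Proof for $m\geq3$]
The operator $L=1+VG_0$ is Fredholm of index zero in $X$. Its kernel is
$V\cN$, and $\psi\mapsto V\psi$ is injective on $\cN$. For $\psi\in\cN$
we have $\la\psi,Lv\ra=\la\psi+G_0V\psi,v\ra=0$, so the range of $L$ is
the annihilator of $\cN$.

Fix a closed complement $X'$ of the kernel and a projection $Q$ onto the
range. For small $\lam$, $Q(L+VE)$ is an isomorphism from $X'$ onto the
range. Let $S(\lam)=O(1)$ be its inverse composed with $Q$. For
$u=\sum a_jV\psi_j+r$ with $r\in X'$, equation \eqref{LS} is equivalent
to
\begin{equation}\label{schur}
r=SV\Bigl(e_\eta-\sum_ja_jEV\psi_j\Bigr),\qquad\sum_k\Gamma_{jk}a_k=b_j,
\end{equation}
where
\[
\Gamma_{jk}=\la V\psi_j,(E-ESVE)V\psi_k\ra,\qquad
b_j=\la V\psi_j,(1-ESV)e_\eta\ra .
\]

We have $\cN_1\subset L^2$. Choose an orthonormal basis $\psi_j$,
$j\geq1$, of $\cN_1$ that diagonalizes the form $|d(\psi)|^2$. Then
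$d_j=0$ for $j\in J_2$, and the $d_j$, $j\in J_1$, are non-zero and
mutually orthogonal. If $n_0=1$, put $J_0=\{0\}$ and choose $\psi_0$
with $\mu(\psi_0)=1$ and $\la V\psi_j,G_1V\psi_0\ra=0$ for $j\geq1$.
This is possible by \eqref{gram}. If $n_0=0$, the index $0$ is to be
omitted below.

By \eqref{E3}, $EV\psi_j=O(\lam^2)$ for $j\geq1$ and
$EV\psi_0=\kappa+O(\lam^2)$. Since the kernel of $E$ is symmetric, it
follows for $j,k\geq1$ that
\[
\Gamma_{jk}=\lam^2\delta_{jk}+O(\lam^\gamma),\quad
\Gamma_{j0},\Gamma_{0j}=O(\lam^\gamma),\quad
b_j=i\,d_j\cdot\eta+O(\lam^2).
\]
Moreover $b_0=1+O(\lam)$ and, with a constant $\beta$,
\begin{equation}\label{G00}
\Gamma_{00}=\begin{cases}
i\lam/(4\pi)+O(\lam^2),&m=3,\\
-\lam^2(\log\lam+\beta)/(8\pi^2)+O(\lam^{4-}),&m=4,\\
\lam^2\|\psi_0\|_2^2+O(\lam^3),&m\geq5.\end{cases}
\end{equation}
The block $j,k\geq1$ has inverse $\lam^{-2}(1+O(\lam^{\gamma-2}))$.
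Eliminating it gives
\begin{equation}\label{a0}
a_0=(1+O(\lam))\,\Gamma_{00}^{-1}.
\end{equation}
Hence $\Gamma_{j0}a_0=O(\lam^{2-})$, and
$a_j=i\lam^{-2}d_j\cdot\eta+O(\lam^{0-})$ for $j\geq1$. Finally
$a_jEV\psi_j=O(1)$ for every $j$, so $r=O(1)$ by \eqref{schur}.
\end{proof}

\begin{proof}[Proof for $m=2$]
With the additional unknown $z=g(\lam)\int u$, equation \eqref{LS}
becomes $(\mathbf L+\mathbf E)(u,z)=(Ve_\eta,0)$ in $X\oplus\C$, where
\[
\mathbf L(u,z)=\Bigl(u+V(G_0u+z),\int u\Bigr),\qquad
\mathbf E(u,z)=(VEu,\,-z/g).
\]
Here $\mathbf L$ is Fredholm of index zero and $\mathbf E=o(1)$.

Let $\cN^+$ be the space of bounded solutions of $H\psi=0$. They satisfy
$\int V\psi=0$ and $\psi=\psi(\infty)-G_0V\psi$. The kernel of
$\mathbf L$ consists of the pairs $(V\psi,-\psi(\infty))$,
$\psi\in\cN^+$. Its range is the common kernel of the functionals
$(v,z)\mapsto\la\psi,v\ra-\psi(\infty)z$, $\psi\in\cN^+$. We apply the
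same reduction as before and get a system $\Gamma a=b$ indexed by a
basis of $\cN^+$.

Choose $\psi_j$, $j\in J_2$, orthonormal in $\cN_2\subset L^2$. Choose
$\psi_j\in\cN$, $j\in J_1$, with orthonormal $d_j$ and with
$\la V\psi_k,G_1V\psi_j\ra=0$ for $k\in J_2$. If $\cN^+\neq\cN$, add
$\psi_*$ with $\psi_*(\infty)=1$.

We have $E=O(\lam^{2-})$, and the term $z/g$ vanishes on the kernel
elements and drops out of the functionals that belong to $\cN$. Hence,
for $j\in J_1\cup J_2$,
\[
\Gamma_{**}=-g^{-1}(1+o(1)),\qquad b_*=g^{-1}O(1),\qquad
\Gamma_{*j},\Gamma_{j*}=O(\lam^{2-}).
\]
Since $\la V\psi_j,G_2V\psi_k\ra=-2\,d_j\cdot d_k$, formula \eqref{E2}
gives, for $j,k\in J_1\cup J_2$,
\begin{gather*}
\Gamma_{jk}=-\frac{\lam^2}{4\pi}(\log\lam+c')\,d_j\cdot d_k
+\lam^2\la V\psi_j,G_1V\psi_k\ra+O(\lam^{4-}),\\
b_j=i\,d_j\cdot\eta+O(\lam^{2-}).
\end{gather*}
Eliminating $a_*$ changes only the remainders in these two formulas. The
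$J_1$ block is $\frac1{4\pi}\lam^2|\log\lam|(1+o(1))$, the $J_2$ block
is $\lam^2(1+O(\lam^{2-}))$, and the mixed blocks are $O(\lam^{4-})$.
Therefore
\[
a_j=4\pi i\,\theta_1(\lam)(d_j\cdot\omega+o(1))\quad(j\in J_1),\qquad
a_j=O(\lam^{0-})\quad(j\in J_2).
\]
It follows that $a_*=O(1)$ and that the component of $(u,z)$ in the
complement of the kernel is $O(1)$. We include both in $r$.
\end{proof}

\section{Preliminaries}

Throughout this section $1<p<\infty$. Operators are first defined on
$\cD$, and the symbols $a$ and $r$ vanish for $|\eta|\geq\lam_0$.

\subsection{Results from harmonic analysis}

\begin{lemma}\label{func}
If $a=O(\lam^{-\sigma})$ and $\sigma<m/p$, then
$f\mapsto\int a\hat f\,d\eta$ is bounded on $L^p$. Its norm is
controlled by the constants in the symbol estimates.
\end{lemma}

\begin{proof}
The dyadic piece of $a$ at $|\eta|\sim2^{-k}$ has a Fourier transform
bounded by $C2^{k(\sigma-m)}\la2^{-k}x\ra^{-m-1}$. Its $L^{p'}$ norm is
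at most $C2^{k(\sigma-m/p)}$, which is summable over $k\geq0$.
\end{proof}

\begin{lemma}\label{Ts}
Let $s<m/p'<s+2$. The operator $T_s$ defined by
\[
\widehat{T_sf}(\xi)=|\xi|^{-s}\int
\frac{|\eta|^{s+2-m}\hat f(\eta)}{|\xi|^2-|\eta|^2-i0}\,d\eta
\]
is bounded in $L^p$.
\end{lemma}

\begin{proof}
Let $|\Sigma|$ be the area of $\Sigma$. The substitution
$\eta=t|\xi|\omega$ gives
\[
\widehat{T_sf}(\xi)=|\Sigma|\int_0^\infty
\frac{t^{s+1}\,\widehat{Mf}(t\xi)}{1-t^2-i0}\,dt,\qquad
T_sf(x)=|\Sigma|\int_0^\infty\frac{t^{s+1-m}\,Mf(x/t)}{1-t^2-i0}\,dt .
\]
To justify the second formula, note that $t\mapsto t^{-m}Mf(\cdot/t)$ is
a $C^1$ function with values in $L^p$, with norm $t^{-m/p'}\|Mf\|_p$.
So the second integral converges in $L^p$ at $t=0$, $1$ and $\infty$.
The first converges in $L^1(\la\xi\ra^{-K}d\xi)$ for large $K$, because
$s<m$.

Put $h(y)=y^{(m-2-s)/2}Mf(\sqrt y)$ for $y>0$ and $h(y)=0$ for
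$y\leq0$. The substitution $t=|x|/\sqrt y$ gives
\[
|x|^{m-2-s}\,T_sf(x)=\frac{|\Sigma|}2\int_\R\frac{h(y)}{y-|x|^2-i0}\,dy .
\]
The right side is a linear combination of $h$ and its Hilbert transform,
evaluated at $|x|^2$. Also
\[
\|Mf\|_p^p=\frac{|\Sigma|}2\int|h(y)|^p|y|^\alpha\,dy,\qquad
\alpha=\frac{m-2}2-\frac{p(m-2-s)}2,
\]
and $\|T_sf\|_p^p$ is given by the same expression with $h$ replaced by
that combination on $y>0$. The Hilbert transform is bounded in
$L^p(\R,|y|^\alpha dy)$ when $-1<\alpha<p-1$ (see \cite{Gr}). This
condition is equivalent to $s<m/p'<s+2$.
\end{proof}

\subsection{The low energy operators}

For a function $v$ and a scalar symbol $a$, let
\[
Z[v,a]f=\int\bigl(G(|\eta|)v\bigr)\,a(\eta)\hat f(\eta)\,d\eta .
\]

\begin{lemma}\label{Z}
Let $l\in\{0,1\}$ and $v\in\cS$, with $\int v=0$ if $l=1$. Let
$a=O(\lam^{-\sigma})$ with $0\leq\sigma\leq\min(2,m-2+l)$. The following
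operators are bounded in $L^p$:
\begin{enumerate}
\item[\rm(1)] $Z[v,a]$, if $\sigma<m/p$;
\item[\rm(2)] $f\mapsto Z[v,a]f-\bigl(\int a\hat f\,d\eta\bigr)G_0v$, if
$m/p'>2-l$;
\item[\rm(3)] $f\mapsto\int G(|\eta|)r(\eta)\hat f(\eta)\,d\eta$, for
every $X$-valued symbol $r=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $Z[v,a]f$ is
\[
\hat v(\xi)\int\frac{a(\eta)\hat f(\eta)}{|\xi|^2-|\eta|^2-i0}\,d\eta .
\]

(1) For every $s$ we therefore have
\[
Z[v,a]=\bigl(|D|^s\hat v(D)\bigr)\,T_s\,\bigl(|D|^{m-2-s}a(D)\bigr).
\]
The outer factors are Mikhlin multipliers if $-l\leq s\leq m-2-\sigma$.
This interval is not empty, and it meets $(m/p'-2,m/p')$ because
$\sigma<m/p$. Now apply Lemma~\ref{Ts}.

(2) The Fourier transform of $G_0v$ is $|\xi|^{-2}\hat v$; note that
$l=1$ if $m=2$. The identity
\[
\frac1{|\xi|^2-|\eta|^2-i0}-\frac1{|\xi|^2}
=\frac{|\eta|^2}{|\xi|^2\,(|\xi|^2-|\eta|^2-i0)}
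\]
shows that the operator in question equals
\[
\bigl(|D|^{s-2}\hat v(D)\bigr)\,T_s\,\bigl(|D|^{m-s}a(D)\bigr).
\]
The outer factors are Mikhlin multipliers if $2-l\leq s\leq m-\sigma$.
This interval is not empty, and it meets $(m/p'-2,m/p')$ because
$2-l<m/p'$ and $\sigma\leq2$.

(3) Let $\hat v(\xi)=\la\xi\ra^{-2m}$ and
$a_y(\eta)=((1-\Delta)^mr(\eta))(y)$. Then
$r(\eta)=\int v(\cdot-y)a_y(\eta)\,dy$. By Sobolev's inequality,
$\la y\ra^Na_y=O(1)$ uniformly in $y$. Since $G(\lam)$ commutes with
translations, our operator is the integral over $y$ of $Z[v,a_y]$
followed by translation by $y$. The proof of (1) applies to this $v$
with $l=\sigma=0$, and it bounds the norm of $Z[v,a_y]$ by
$C\la y\ra^{-N}$.
\end{proof}

\subsection{Isomorphisms commuting with $H_0$}

We call an operator $\Theta$ \emph{admissible} if it is an isomorphism
of $L^q$ for all $1<q<\infty$, maps $\cD$ onto itself and commutes with
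radial Fourier multipliers.

\begin{lemma}\label{Theta}
Let $Y_1,\dots,Y_n$ and $\wt Y_1,\dots,\wt Y_n$ be two orthonormal
systems in the space $\mathcal Y$ spanned over $\R$ by the real
spherical harmonics of degree at most one. Let $A_j=Y_j(\omega)+o(1)$
and $\wt A_j=\wt Y_j(\omega)+o(1)$. Then there is an admissible $\Theta$
such that, for all $j$, all $f\in\cD$ and all sufficiently small $\lam$,
\[
\int_\Sigma(\wt A_j\,\widehat{\Theta f})(\lam\omega)\,d\omega
=\int_\Sigma(A_j\hat f)(\lam\omega)\,d\omega .
\]
\end{lemma}

\begin{proof}
We regard functions on $\Sigma$ as symbols homogeneous of degree zero.
Let $\varepsilon_j(\eta)=\chi(\eta/\delta)(A_j-Y_j)$, with $\delta$ so
small that the matrix
$C_{jk}(\lam)=\int_\Sigma\varepsilon_j(\lam\omega)Y_k(\omega)\,d\omega$
has norm at most $1/2$ for all $\lam$. The operators
\begin{align*}
\Theta_1&=1+\sum_jY_j(D)M\varepsilon_j(D),\\
\Theta_1^{-1}&=1-\sum_{j,k}Y_j(D)\,\bigl[(1+C(|D|))^{-1}\bigr]_{jk}\,
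M\varepsilon_k(D)
\end{align*}
are inverse to each other. They are admissible by Mikhlin's theorem. For
small $\lam$,
\[
\int_\Sigma Y_j\,\widehat{\Theta_1f}\,d\omega=\int_\Sigma A_j\hat f\,d\omega .
\]
Define $\wt\Theta_1$ in the same way.

Take an orthogonal map $R$ of $\mathcal Y$ with $RY_j=\wt Y_j$, and
extend it by the identity on $\mathcal Y^\perp$. Let $\Theta_2$ act by
$R$ on every sphere in frequency space. Then $\Theta_2^{\pm1}-1$ are
finite sums of operators $Y(D)MY'(D)$ with $Y,Y'\in\mathcal Y$, so
$\Theta_2$ is admissible. It satisfies
$\int_\Sigma\wt Y_j\,\widehat{\Theta_2f}\,d\omega
=\int_\Sigma Y_j\hat f\,d\omega$. Now take
$\Theta=\wt\Theta_1^{-1}\Theta_2\Theta_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $2<p<\infty$. By elliptic regularity, the kernel of $H$ in $L^q$ is
$\cN\cap L^q$, and the eigenfunctions in $L^q$ with negative eigenvalue
are Schwartz functions. Let $\cK$ be the direct sum of $\cN\cap L^p$ and
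the negative eigenspaces. It is a finite dimensional subspace of $L^p$
that contains $PL^2$.

\subsection{A triangular model for $H$}

Let $\sigma_1=1$, and let $\sigma_0=1$ for $m=3$ and $\sigma_0=2$ for
$m\geq4$. Then $\theta_l=O(\lam^{-\sigma_l})$. We call an index
$j\in J_l$, $l=0,1$, \emph{singular} if $\sigma_l\geq m/p$. Explicitly,
the indices in $J_1$ are singular when $p\geq m$. The index in $J_0$ is
singular when $p\geq3$ if $m=3$, and when $p\geq m/2$ if $m\geq4$.

For a singular $j\in J_l$ we have $m/p'>2-l$, and hence $\psi_j\in L^p$,
with the single exception $m=p=3$, $l=0$. \emph{In this subsection we
assume that $n_0=0$ if $m=p=3$.} Define $\Lambda\colon\cD\to\cN\cap L^p$
by
\[
\Lambda f=(2\pi)^{-m}\sum_{j\text{ singular}}
\Bigl(\int\chi a_j\hat f\,d\eta\Bigr)\psi_j .
\]

\begin{proposition}\label{model}
\begin{enumerate}
\item[\rm(1)] $\Omega=W-\Lambda$ extends to a bounded operator in $L^p$.
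\item[\rm(2)] The map $(f,\psi)\mapsto\Omega f+\psi$ is an isomorphism
from $L^p\oplus\cK$ onto $L^p$.
\item[\rm(3)] For $v\in L^2\cap L^p$ there are $f_n\in\cD$ such that
$f_n\to W^*v$ in $L^2$ and $Wf_n\to v-Pv$ in $L^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Insert Proposition~\ref{low} into \eqref{stat}. The term with $r$ is
bounded in every $L^q$, $1<q<\infty$, by Lemma~\ref{Z}(3). So are the
terms with $j\in J_2$, by Lemma~\ref{Z}(1) with $l=1$ and small
$\sigma$. The remaining terms are multiples of $Z[V\psi_j,\chi a_j]$
with $j\in J_l$, $l=0,1$. To these Lemma~\ref{Z} applies with
$\sigma=\sigma_l$.

Apply Lemma~\ref{Z}(1) to the non-singular indices, and
Lemma~\ref{Z}(2) with $G_0V\psi_j=-\psi_j$ to the singular ones.
Together with Theorem~\ref{high} this proves (1).

Since $\sigma_l<m/p'$ in all cases, Lemma~\ref{Z}(1) also recovers the
known fact that $W$ is bounded in $L^{p'}$. Thus $W^*$ is bounded in
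$L^p$, and $W^*e^{-tH}=e^{-tH_0}W^*$ holds there. As $H_0$ has no
non-positive eigenvalue in $L^p$, the operator $W^*$ vanishes on $\cK$.
For $f\in\cD$ we get $W^*\Omega f=W^*Wf=f$. By continuity,
\[
W^*(\Omega f+\psi)=f,\qquad f\in L^p,\ \psi\in\cK .
\]
So the map in (2) is bounded below.

Let $v\in L^2\cap L^p$, and choose $f_n\in\cD$ that converge to $f=W^*v$
in $L^2\cap L^p$. Then $Wf_n\to v-Pv$ in $L^2$ and
$\Omega f_n\to\Omega f$ in $L^p$. The differences $\Lambda f_n$ converge
as distributions. They lie in the finite dimensional space $\cK$, so
they converge in $\cK$. This proves (3), and it shows that
$v\in\Omega f+\cK$. The range of the map in (2) is therefore both dense
and closed.
\end{proof}

In the coordinates given by (2), $H$ is triangular. Indeed,
\eqref{inter} gives, for $f\in\cD$,
\begin{equation}\label{tri}
F(H)\Omega f=\Omega F(H_0)f+\Lambda\bigl(F(H_0)-F(0)\bigr)f
\end{equation}
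when $F(H)$ is the heat semigroup or a resolvent.

\begin{lemma}\label{U}
Let $\Theta$ be admissible, and let $\iota\colon\cK\to\wt\cK$ be linear
with $\iota H=\wt H\iota$. Suppose that
$B=\wt\Lambda\Theta-\iota\Lambda$ is bounded on $L^p$. Then
\[
U(\Omega f+\psi)=\wt\Omega\Theta f+Bf+\iota\psi
\]
defines a bounded operator in $L^p$ with $Ue^{-tH}=e^{-t\wt H}U$, and
\begin{equation}\label{Uform}
Uv=\wt W\Theta W^*v+\iota Pv,\qquad v\in L^2\cap L^p .
\end{equation}
If $\iota$ is bijective, then $U$ is an isomorphism, and $U^{-1}$ is
obtained in the same way from $\Theta^{-1}$ and $\iota^{-1}$.
\end{lemma}

\begin{proof}
The operator $U$ is bounded by Proposition~\ref{model}(2). For
$f\in\cD$,
\[
UWf=U(\Omega f+\Lambda f)=\wt\Omega\Theta f+\wt\Lambda\Theta f
=\wt W\Theta f .
\]
Also $U=\iota$ on $\cK$. The intertwining relation thus holds on
$W\cD+\cK=\Omega\cD+\cK$, which is dense. Formula \eqref{Uform} follows
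from Proposition~\ref{model}(3).

If $\iota$ is bijective, then
$\Lambda\Theta^{-1}-\iota^{-1}\wt\Lambda=-\iota^{-1}B\Theta^{-1}$ is
bounded. So the construction applies in the opposite direction. The two
operators are inverse to each other on the dense sets $W\cD+\cK$ and
$\wt W\cD+\wt\cK$.
\end{proof}

\subsection{Sufficiency}

Suppose that the negative eigenvalues agree and that
$\nu_p(H)=\nu_p(\wt H)$. At first we exclude the case $m=p=3$, $n_0=1$.

Inspection of the table gives two facts. First, $\cN\cap L^p$ and
$\wt\cN\cap L^p$ have the same dimension. Second, the singular indices
of $H$ and $\wt H$ can be matched so that matched indices carry the same
function $\theta_l$. For $m=3$ and $p>3$ this uses $\theta_0=\theta_1$.
We give matched indices the same label.

Choose a bijection $\iota\colon\cK\to\wt\cK$ with
$\iota H=\wt H\iota$ and $\iota\psi_j=\wt\psi_j$ for singular $j$. Apply
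Lemma~\ref{Theta} to $A_j=a_j/\theta_l$ and $\wt A_j=\wt a_j/\theta_l$,
where $j$ runs over the singular indices. In polar coordinates we see
that small frequencies contribute nothing to
\[
\int\chi\,\wt a_j\,\widehat{\Theta f}\,d\eta-\int\chi\,a_j\hat f\,d\eta .
\]
We may thus insert a radial cut-off vanishing near $0$ in both
integrals, and each is then bounded on $L^p$ by Lemma~\ref{func}. So
$\wt\Lambda\Theta-\iota\Lambda$ is bounded, and Lemma~\ref{U} gives the
similarity.

Now let $m=p=3$ and $n_0=1$. The triples $(n_0,n_1,n_2)$ agree. We carry
out the construction above in $L^4$, matching $J_l$ with $\wt J_l$ and
choosing $\iota$ so that it maps $\cN_1$ onto $\wt\cN_1$. Then $\iota$
maps $PL^2$ onto $\wt PL^2$. By \eqref{Uform}, both $U$ and $U^{-1}$
preserve $L^2\cap L^4$ and are bounded in the $L^2$ norm there. By the
Riesz--Thorin theorem, $U$ extends to an isomorphism of $L^3$. It
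intertwines the semigroups by density.

\subsection{Necessity}

A similarity and its adjoint preserve the eigenvalues and their
multiplicities in $L^p$ and in $L^{p'}$. So the negative eigenvalues are
invariants, and so are $\dim(\cN\cap L^p)$ and $\dim(\cN\cap L^{p'})$.
By \eqref{multi},
\begin{equation}\label{dims}
\dim(\cN\cap L^q)=n_2+n_1\mathbf 1_{\{(m-1)q>m\}}
+n_0\mathbf 1_{\{(m-2)q>m\}} .
\end{equation}
The values at $q=p$ and $q=p'$ determine $\nu_p(H)$, except when
$p\geq m\geq4$ or $p=m=3$. In those two cases they determine $\nu_p(H)$
once $n_0$ is known. It remains to show that $n_0$ is then an invariant.

For small $k>0$ let $R_k=k^2(H+k^2)^{-1}$. This operator is bounded in
$L^p$, because $V(H_0+k^2)^{-1}$ is compact and $-k^2$ is not an
eigenvalue. Similar operators have similar $R_k$. The following lemma
therefore completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{growth}
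\begin{enumerate}
\item[\rm(1)] Let $p\geq m\geq4$. Then $k^{3/2-m/p}R_k$ is bounded in
$L^p$ uniformly as $k\to0$ if and only if $n_0=0$.
\item[\rm(2)] Let $p=m=3$. Then $R_k$ is bounded in $L^3/(\cN\cap L^3)$
uniformly as $k\to0$ if and only if $n_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n_0=0$, and put $R_k^0=k^2(H_0+k^2)^{-1}$. By \eqref{tri},
\[
R_k\Omega f=\Omega R_k^0f-\Lambda H_0(H_0+k^2)^{-1}f .
\]
The operators $R_k^0$ are contractions in $L^p$, and $R_k$ is uniformly
bounded on $\cK$. Since $\Lambda$ takes its values in $\cN\cap L^p$,
Proposition~\ref{model}(2) gives the bound in (2).

For (1), let $\tau=3/2-m/p$. We have
$\lam^2/(\lam^2+k^2)=k^{-\tau}O(\lam^\tau)$ uniformly in $k$. All
singular indices lie in $J_1$, so $a_j=O(\lam^{-1})$. As
$1-\tau<m/p$, Lemma~\ref{func} bounds the norm of
$\Lambda H_0(H_0+k^2)^{-1}$ by $Ck^{-\tau}$. This gives the bound in
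(1).

Suppose that $n_0=1$, and take $\psi\in\cN$ with $\mu(\psi)=1$. Let
$w\in\cS$ with $w(0)=1$, and put
\[
f=(H_0+1)w,\qquad f_k(x)=k^{m/p}f(kx),\qquad v_k=R_kf_k .
\]
Then $\|f_k\|_p=\|f\|_p$ and $v_k+G(ik)Vv_k=k^{m/p}w(k\,\cdot)$. Pair
this equation with $V\psi$ and use $G_0V\psi=-\psi$. The result is
\begin{equation}\label{pair}
\la VE(ik)V\psi,\,v_k\ra=k^{m/p}(1+O(k)).
\end{equation}

If $m\geq4$, then $\|VE(ik)V\psi\|_{p'}\leq Ck^{7/4}$ by \eqref{E3}.
Hence $\|v_k\|_p\geq ck^{m/p-7/4}$, and the bound in (1) fails.

Let $m=p=3$. Then $VE(ik)V\psi=-kV/(4\pi)+O(k^2)$ in $L^2$. By the
spectral theorem, $\|v_k\|_2\leq C\|f_k\|_2\leq Ck^{-1/2}$. So
\eqref{pair} gives
\[
\int Vv_k\,dx\to-4\pi,
\]
while $Hv_k=k^2(f_k-v_k)\to0$ in $L^2$. Neither statement changes if we
add to $v_k$ an element of $\cN\cap L^3=\cN_1$. If the bound in (2)
held, we could therefore assume that $v_k$ is bounded in $L^3$. A weak
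limit point $v$ would satisfy $v\in L^3$, $Hv=0$ and
$\int Vv\,dx=-4\pi$. This contradicts $\cN\cap L^3=\cN_1$.
\end{proof}

\begin{remark}\label{nosplit}
If no index is singular, then $W=\Omega$ is bounded in $L^p$, and $H$ is
similar to the direct sum of $H_0$ and a diagonal matrix. If some index
is singular, then $H$ is not similar to any such sum. Indeed, either the
two dimensions \eqref{dims} for $q=p$ and $q=p'$ differ, or $m=p=3$ and
the bound in Lemma~\ref{growth}(2) fails. Neither can happen for such a
sum.
\end{remark}

\begin{remark}\label{example}
Let $m=3$ and let $0\leq w\in C_0^\infty$ be radial and non-zero.
Consider the double well
\[
V=-c\bigl(\alpha\,w(x-Re_1)+w(x+Re_1)\bigr),
\]
where $c$ is chosen so that the second eigenvalue of the
Birman--Schwinger operator $|V|^{1/2}G_0|V|^{1/2}$ equals $1$. As
$R\to\infty$ the two wells decouple.

For $\alpha=1$ and large $R$, the two largest eigenvalues are the
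Perron--Frobenius eigenvalues in the sectors that are even and odd in
$x_1$. So $H$ has one negative eigenvalue, and $\cN$ is spanned by a
function that is odd in $x_1$ and positive for $x_1>0$. Thus
$(n_0,n_1,n_2)=(0,1,0)$.

For fixed $\alpha$ slightly larger than $1$ and large $R$, the second
eigenvalue is simple, and its eigenfunction is close to the positive one
of the shallower well. So there is again one negative eigenvalue, and
$(n_0,n_1,n_2)=(1,0,0)$.

After a dilation of one potential the negative eigenvalues coincide. The
two operators are then similar in $L^p$ for all $p>3$, and for no
$2\leq p\leq3$.
\end{remark}

\section{Proof of Theorem \ref{rel}}

Here $n_0=1$ and $n_1=n_2=0$ for both operators. The adjoint of
$\wt WW^*$ is $W\wt W^*$, which belongs to a pair of the same kind. So
we need only consider $p>2$.

(1) Let $p>3$. By \eqref{G00} and \eqref{a0}, with the normalization of
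Proposition~\ref{low}, both $a_0$ and $\wt a_0$ equal $\lam^{-1}+O(1)$.
Let $\iota\psi_0=\wt\psi_0$, and let $\iota$ vanish on the negative
eigenspaces. Then $\wt\Lambda-\iota\Lambda$ is bounded by
Lemma~\ref{func}. Lemma~\ref{U} with $\Theta=1$ and $\iota P=0$ shows
that $\wt WW^*$ is bounded in $L^p$. Interpolation with $L^2$ covers
$2<p\leq3$.

(2) Suppose that $\wt WW^*$ extends to a bounded operator $U$ in $L^p$
for some $p>2$. It intertwines the semigroups, so $U\psi_0=c\,\wt\psi_0$
for some constant $c$. Since $UW=\wt W$ on $\cD$, the operator
$\wt\Lambda-U\Lambda=U\Omega-\wt\Omega$ is bounded. Hence so is the
functional
\[
f\mapsto\int\chi\,(\wt a_0-ca_0)\hat f\,d\eta .
\]

By \eqref{G00} and \eqref{a0}, $a_0$ is a non-zero constant multiple of
\[
\frac1{\lam^2(\log\lam+\beta)}+O(\lam^{-1}).
\]
We have $\wt u(\eta)(x)=t^2u(\eta/t)(tx)$. So $\wt a_0$ has the same
form, with $\beta$ replaced by $\beta-\log t\neq\beta$. Whatever the
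value of $c$, it follows that
\[
\wt a_0-ca_0=C\lam^{-2}|\log\lam|^{-n}(1+o(1))
\]
with $C\neq0$ and $n\in\{1,2\}$.

Take $0\neq f\in\cD$ with $\hat f\geq0$, and test the functional on
$f(k\,\cdot)$. As $k\to0$, the modulus of its value is at least a
positive constant times $k^{-2}|\log k|^{-2}$. On the other hand,
$\|f(k\,\cdot)\|_p=k^{-4/p}\|f\|_p$ and $4/p<2$. This is a
contradiction.\qed

\end{document}
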